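\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\hpp}{\textsc{Hierarchical Partial Planarity}\xspace}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Hierarchical Partial Planarity by Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider graphs with three levels of edges, to be drawn so that primary
edges are never crossed and secondary edges are crossed only by tertiary ones.
Angelini and Bekos proved that the existence of such a drawing can be tested in
$O(|V|^3\cdot|E_t|)$ time when the primary and secondary edges form a
biconnected graph, where $E_t$ is the set of tertiary edges. We give a short
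proof of this theorem, which also lowers the bound to $O(|V|^2\cdot|E_t|)$. The
proof reduces the problem to parity equations with two unknowns each.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When a graph cannot be drawn without crossings, one may still try to keep the
crossings away from the edges that matter most. Angelini and Bekos~\cite{ab17}
formalized this goal as \hpp. The input is a simple graph
$(V,E_p\cup E_s\cup E_t)$, each edge of which is \emph{primary} ($E_p$),
\emph{secondary} ($E_s$), or \emph{tertiary} ($E_t$). A crossing is
\emph{forbidden} if one of its two edges is primary or if both are secondary.
The instance is \emph{positive} if it can be drawn with no forbidden crossing.

The main theorem of~\cite{ab17} is an $O(|V|^3\cdot|E_t|)$-time test for the
instances in which $(V,E_p\cup E_s)$ is biconnected. Its proof traverses an
SPQR-tree bottom-up. Embedding choices that have to be postponed are stored in
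\emph{bags} and \emph{pockets}, which are merged and assigned to faces by a
separate procedure for each type of node. The journal version~\cite{ab19} gives
a polynomial-time test without the biconnectivity assumption. Later,
Schaefer~\cite{s22} characterized the positive instances in the style of the
Hanani--Tutte theorem.

We reprove the theorem of~\cite{ab17}, with running time $O(|V|^2\cdot|E_t|)$.
The proof rests on one observation: whether a flip changes the answer to the
question ``does cycle $C$ separate $x$ from $y$?'' does not depend on the
embedding to which the flip is applied. We use it once to reduce all P-nodes to
three edges, and once more to write the remaining problem as a system of parity
equations. No partial solutions have to be maintained. Nor do we need a
redrawing argument, as a Hanani--Tutte characterization does, since every
assignment to our unknowns is already a planar embedding. We assume only
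standard facts on planarity and SPQR-trees.

Section~\ref{sec:preliminaries} recalls these facts.
Section~\ref{sec:formulation} restates the problem in terms of cycles and
discusses the earlier ideas that we use. Section~\ref{sec:algorithm} contains
the algorithm, and Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $G=(V,E_p\cup E_s)$ is biconnected, $H=(V,E_p)$, and $n=|V|\ge3$.
As in~\cite{ab17}, graph $G$ is taken on the whole vertex set. We assume that
$G$ is planar, since otherwise a linear-time planarity test~\cite{ht74} rejects
the instance. We also assume that $E_t\neq\emptyset$, since otherwise that test
is all that is needed. Drawings are on the sphere and have polygonal edges. An
\emph{embedding} is a planar drawing up to orientation-preserving
homeomorphism.

\step{Decomposition trees.}
A \emph{decomposition tree} $\T$ of $G$ is a tree in which every node carries a
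\emph{skeleton}: a cycle (S-node), a bundle of at least three parallel edges
(P-node), or a simple triconnected planar graph (R-node). Each edge of $\T$,
called an \emph{arc}, pairs two \emph{virtual} edges with the same endpoints,
one in each of the two skeletons it joins. Gluing the skeletons along these
disjoint pairs and deleting the virtual edges must yield $G$. Thus each edge of
$G$ lies in exactly one skeleton, and the nodes whose skeletons contain a
vertex $x$ form a subtree $\T_x$. We allow P-nodes to be adjacent.

Any choice of embeddings for the skeletons glues to an embedding of $G$; we say
that $\T$ \emph{represents} the embeddings obtained in this way. The
\emph{SPQR-tree} of $G$ (without its Q-nodes) is a decomposition tree that
represents all embeddings of $G$. It has total size $O(n)$ and can be computed
in $O(n)$ time~\cite{dt96,gm00}.

The \emph{expansion} $G_e$ of a skeleton edge $e$ is $e$ itself if $e$ is an
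edge of $G$. If $e$ is virtual, $G_e$ is the subgraph formed by the edges of
$G$ that lie in the skeletons beyond the arc of $e$. It meets the rest of $G$
only in the endpoints of $e$; its other vertices are \emph{inner}.

\step{Flips.}
Let $A$ be the subgraph of $G$ drawn in a closed disk whose boundary meets the
drawing in exactly two vertices $u$ and $v$. To \emph{flip} $A$ is to reflect
this disk while keeping $u$ and $v$ fixed. In an embedding represented by $\T$
we can flip any expansion $G_e$, which mirrors all the skeletons beyond $e$. We
can also flip the union of the expansions of some consecutive edges of a
P-node, which in addition reverses the order of these edges. In both cases the
result is again represented by $\T$.

\section{Cycle Formulation \& Relationships to Earlier Work}
\label{sec:formulation}

For each tertiary edge $xy$, fix a maximal spanning forest of $H-x-y$. A
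\emph{constraint} is a triple $(C,x,y)$, where $xy\in E_t$ and $C$ is a
fundamental cycle of $H-x-y$ with respect to this forest. Since $H$ is planar,
there are $O(n\cdot|E_t|)$ constraints. An embedding of $G$ \emph{satisfies}
$(C,x,y)$ if $x$ and $y$ lie on the same side of $C$, and \emph{violates} it
otherwise. An embedding is \emph{good} if it satisfies all constraints.

\begin{lemma}\label{le:cycles}
A tertiary edge $xy$ can be added to a planar drawing of $G$ without crossing
$H$ if and only if the drawing satisfies all constraints of the form $(C,x,y)$.
Hence, the instance is positive if and only if $G$ has a good embedding.
\end{lemma}
\begin{proof}
Necessity follows from the Jordan curve theorem. For sufficiency, let $F$ be
the face of $H-x-y$ containing the point $x$, and let $D$ be the set of edges
of $H-x-y$ that have $F$ on exactly one side. Every vertex has even degree in
$D$, so $D$ is a sum modulo~$2$ of fundamental cycles. A curve from $x$ to $y$
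in general position crosses each of these cycles an even number of times, and
so it crosses $D$ an even number of times. It enters or leaves $F$ exactly when
it crosses $D$. Therefore $y\in F$.

Now join $x$ to $y$ by a curve inside $F$. It can meet $H$ only in the stars of
$x$ and $y$ in $H$, and these are disjoint inside $F$, as $xy\notin E_p$. Take
a subcurve that goes from the first star to the second and avoids both in
between. If an end of it lies in the interior of an edge, stop just before that
edge and continue alongside it to $x$ or $y$, respectively. This draws $xy$
without crossing $H$.

The second statement follows, since a drawing has no forbidden crossing exactly
when it is planar on $G$ and no tertiary edge crosses $H$.
\end{proof}

Viewing the problem as a search for an embedding of $G$ is due to Angelini and
Bekos~\cite{ab17}, who state the requirement in terms of the faces of $H$.
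Several other ideas that we use come from work on \textsc{Simultaneous
Embedding with Fixed Edges}. Bl\"asius and Rutter~\cite{br15} describe the
relative positions of disjoint cycles by equalities and inequalities read off
the SPQR-tree. Bl\"asius, Karrer, and Rutter~\cite{bkr18} replace faces by a
cycle basis and work with equations modulo~$2$. The \emph{linked} edges of a
P-node, defined below, appear in~\cite{adfpr12,bkr18}, where such edges are
forced to be consecutive; the black and white coloring is adapted
from~\cite{ab17}. What we add is the way of eliminating large P-nodes in
Lemma~\ref{le:parallel}, and the resulting uniform treatment of all nodes by
Lemma~\ref{le:flip}. We do not rely on any result of these papers.

\section{Biconnected Hierarchical Partial Planarity}
\label{sec:algorithm}

In this section we show how to test whether $G$ has a good embedding.

\subsection{Outline of the Algorithm}

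If every P-node has three edges, then the only choice at each node is whether
to mirror its skeleton. We first reach this situation, by repeatedly grouping
two edges of a larger P-node. Grouping discards some embeddings, but a simple
rule for choosing the two edges ensures that a good one survives, if there was
any. An embedding is then described by one bit per node, and each constraint
prescribes the sum of two of these bits.

\subsection{Details of the Algorithm}

A subgraph $A$ of $G$ \emph{cuts} a constraint $(C,x,y)$ if $C$ has edges both
in $A$ and outside $A$, and exactly one of $x$ and $y$ belongs to $A$. This
definition does not refer to any embedding.

\begin{lemma}\label{le:flip}
Flipping $A$ changes the status (satisfied or violated) of precisely the
constraints that $A$ cuts.
\end{lemma}
\begin{proof}
Let $\Delta$ be the reflected disk, let $u$ and $v$ be the vertices on its
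boundary, and consider a constraint $(C,x,y)$. If $C$ has no edge in $A$, then
the interior of $\Delta$ lies on one side of $C$, so no vertex changes side.
The case $C\subseteq A$ is symmetric, since reflecting the complementary disk
gives the mirror image of the same embedding.

Otherwise, $C$ consists of a $u$--$v$ path inside $\Delta$ and one outside it;
in particular, $x,y\notin\{u,v\}$. The two open $u$--$v$ curves bounding
$\Delta$ lie on opposite sides of $C$, both before and after the flip, and we
use them to name the sides. Each vertex not on $C$ can reach one of these two
curves without crossing $C$ or the boundary of $\Delta$. The reflection
exchanges the two curves, so such a vertex changes side if and only if it lies
in $\Delta$. Hence the status changes if and only if exactly one of $x$ and $y$
belongs to $A$.
\end{proof}

Consider a P-node $\mu$ of a decomposition tree $\T$, and let $u$ and $v$ be
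the two vertices of its skeleton. An edge $e$ of the skeleton is \emph{black}
if $G_e$ contains a $u$--$v$ path of $H$, and \emph{white} otherwise. Two
distinct edges $e$ and $f$ are \emph{linked} if some tertiary edge joins an
inner vertex of $G_e$ to an inner vertex of $G_f$. We \emph{select} two edges
$e$ and $f$ by the first of the following rules that applies.
\begin{enumerate}[(i)]
\item Take two linked edges $e$ and $f$ such that $e$ is white.
\item Take any two linked edges.
\item Take any two edges.
\end{enumerate}

\begin{lemma}\label{le:parallel}
If $\T$ represents a good embedding, then it represents a good embedding in
which the selected edges $e$ and $f$ are consecutive in the skeleton of $\mu$.
\end{lemma}
\begin{proof}
Take a good embedding represented by $\T$. In the cyclic order at $\mu$, the
remaining edges form two intervals between $e$ and $f$. If $e$ and $f$ are
linked, then one of the intervals has no black edge. Indeed, a black edge in
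each interval would give a cycle of $H$ separating the inner vertices of $G_e$
from those of $G_f$, and the linking tertiary edge would have to cross this
cycle, contrary to Lemma~\ref{le:cycles}. Let $I$ be an interval with no black
edge under rules (i) and (ii), and either interval under rule (iii).

Let $A$ be the union of the expansions of the edges in $\{e\}\cup I$. Flip $A$,
which brings $e$ next to $f$, and then flip $G_e$. By Lemma~\ref{le:flip}, the
result is good provided that $A$ and $G_e$ cut the same constraints.

So suppose that one of them cuts $(C,x,y)$. Then $C$ consists of two $u$--$v$
paths, in the expansions of two \emph{black} edges, one of which is in
$\{e\}\cup I$. Moreover, $x$ and $y$ are inner vertices of the expansions of
two \emph{linked} edges. Under rule (i) this is impossible, since
$\{e\}\cup I$ has no black edge. Under rule (iii) it is impossible, since there
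are no linked edges. Under rule (ii) all linked edges are black, as rule (i)
does not apply. Hence the expansions of the edges in $I$ contain neither $x$,
nor $y$, nor an edge of $C$, and so both $A$ and $G_e$ cut the constraint.
\end{proof}

\begin{theorem}\label{th:main}
Given an instance $(V,E_p\cup E_s\cup E_t)$ of \hpp in which
$G=(V,E_p\cup E_s)$ is biconnected, one can decide in $O(|V|^2\cdot|E_t|)$ time
whether it is positive.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:cycles}, we have to decide whether $G$ has a good embedding.

\step{Splitting the P-nodes.}
Initialize $\T$ to the SPQR-tree of $G$. While some P-node $\mu$ has more than
three edges, select $e$ and $f$ as above and replace them in $\mu$ by a single
virtual edge, paired with a virtual edge of a new P-node whose other two edges
are $e$ and $f$. The new tree represents every previously represented embedding
in which $e$ and $f$ are consecutive. By Lemma~\ref{le:parallel}, the final
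tree $\T$ represents a good embedding whenever $G$ has one.

\step{Writing the equations.}
Every skeleton is now a cycle, a bundle of three edges, or a triconnected
planar graph, and so has a unique embedding up to mirroring (in the last case,
by Whitney's theorem~\cite{w32}). Fix an embedding of each skeleton. For a
vector $z$ with one bit $z_\mu$ per node, let $\G_z$ be the embedding of $G$
obtained by mirroring the skeletons with $z_\mu=1$. These are all the
embeddings represented by $\T$.

The two \emph{sides} of an arc $\mu\nu$ are the expansions of its two virtual
edges. They cut the same constraints, and we say that the arc cuts them.
Flipping one side changes $z_\mu+z_\nu$ modulo~$2$ for this arc and for no
other. Hence, up to a reflection of the sphere, $\G_z$ arises from $\G_0$ by
one flip for each arc $\mu\nu$ with $z_\mu\ne z_\nu$. For a constraint
$\kappa=(C,x,y)$, let $b_\kappa=1$ if $\G_0$ violates $\kappa$, and
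$b_\kappa=0$ otherwise. By Lemma~\ref{le:flip}, $\G_z$ satisfies $\kappa$ if
and only if
\begin{equation}\label{eq:parity}
  \sum_{\mu\nu\text{ cuts }\kappa}(z_\mu+z_\nu)\;\equiv\;b_\kappa \pmod 2 .
\end{equation}
Thus the instance is positive if and only if the equations~\eqref{eq:parity}
have a common solution.

\step{Solving the equations.}
The arcs with edges of $C$ on both sides form the smallest subtree of $\T$
whose skeletons contain all edges of $C$. The two vertices shared by the sides
of such an arc lie on $C$, and so differ from $x$ and $y$. Such an arc
therefore cuts $\kappa$ if and only if it lies on the shortest path between
$\T_x$ and $\T_y$ (which has no arcs if these subtrees meet). Since a path
meets a subtree in a path, the arcs that cut $\kappa$ form a path between two
nodes $\alpha$ and $\beta$; if there are no such arcs, take any $\alpha=\beta$.
Hence~\eqref{eq:parity} telescopes to
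\[
  z_\alpha+z_\beta\;\equiv\;b_\kappa \pmod 2 .
\]
Regard these equations as the edges of a multigraph on the nodes of $\T$. In
each component, set one bit to $0$, propagate along a spanning tree, and check
the remaining equations. This decides solvability, since complementing all bits
of a component maps solutions to solutions.

\step{Running time.}
A P-node with $k$ edges is split $k-3$ times, so there are $O(n)$ splits and
$\T$ keeps total size $O(n)$. For each split, we find the expansions and their
colors in $O(n)$ time, and then select $e$ and $f$ by one pass over $E_t$. For
each of the $O(n\cdot|E_t|)$ constraints, $O(n)$ time suffices to list $C$, to
find $\alpha$ and $\beta$ by traversing $\T$, and to compute $b_\kappa$ by a
search in the dual of $\G_0$ that does not cross $C$. The system is solved in
time linear in its size. The total is $O(n^2\cdot|E_t|)$.
\end{proof}

\section{Conclusions}
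\label{sec:conclusions}

We showed that, when the primary and secondary edges form a biconnected graph,
\hpp reduces to a system of parity equations with two unknowns each. Any
solution $z$ also yields an embedding $\G_z$ into which all tertiary edges can
be inserted.

The running time is dominated by writing down $O(n\cdot|E_t|)$ equations, of
which only $O(n)$ can be independent. It would be interesting to know whether
an equivalent system can be built in near-linear time. Another question is
whether flips also help with four levels of importance, a case proposed
in~\cite{ab17}.

\end{document}
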